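\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Global existence for the mCH equation]{The Modified Camassa--Holm Equation with Step-Like Boundary Conditions: Sharp Conditions for Global Existence}
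\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 35Q53; Secondary: 37K15, 35B44, 35B40, 34L40}
\keywords{Modified Camassa--Holm equation, wave breaking, trace formula}

\begin{abstract}
We study global existence for the modified Camassa--Holm equation
\[
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m=u-u_{xx}>0,
\]
when $m\to A_1>0$ as $x\to-\infty$ and $m\to A_2>0$ as $x\to+\infty$. Solitons and resonances are allowed. For $A_1\ne A_2$ we give an explicit inequality for the initial scattering data which holds if and only if all data with the same spectrum and the same modulus of the reflection coefficient generate solutions for all real times. We also compute the large-time limit of the infimum of the Jacobian of the reciprocal transformation. It follows that every solution breaks if $A_1>2A_2$. Solutions for $t\ge0$ with bounded $m$ exist if and only if $A_1<2A_2$.
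\end{abstract}
\maketitle

\section{Introduction}

Karpenko, Shepelsky and Teschl \cite{KST25} recently studied the existence of solutions to the Cauchy problem for the modified Camassa--Holm (mCH) equation,
\begin{equation}\label{mch}
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m=u-u_{xx},\qquad m(x,0)=m_0(x)>0,
\end{equation}
with
\[
m_0(x)\to\begin{cases}A_1,&x\to-\infty,\\ A_2,&x\to+\infty.\end{cases}
\]
They assume that $0<A_1<A_2$, that $u_0-A_j$ lies in the weighted Sobolev space $H^{6,3}$ of the corresponding half-line, and that there are no solitons and no resonance at the edge of the spectrum. From a Riemann--Hilbert problem they obtain a global solution in reciprocal variables $(y,t)$. Their main theorem converts it into a solution of \eqref{mch} \emph{provided that} the Jacobian $\alpha$ of the map $y\mapsto x(y,t)$ satisfies
\begin{equation}\label{pos}
\alpha(y,t)>0\qquad\text{for all }y\in\R,\ t\ge0.
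\end{equation}
They pose the problem of finding conditions on the initial datum which guarantee \eqref{pos}.

In this paper we give such conditions and prove that the principal one is optimal among conditions on the conserved spectral data. We allow arbitrary $A_1,A_2>0$ and write $a_j=1/A_j$.

\begin{definition}
For $c_1,c_2>0$, let $\cS(c_1,c_2)$ be the set of real $f\in C^2(\R)$ such that $(1+x^2)(|f-c_j|+|f'|+|f''|)$ is integrable on $\R^-$ for $j=1$ and on $\R^+$ for $j=2$. A datum $m_0$ is \emph{step-like} if $m_0>0$ and $m_0\in\cS(A_1,A_2)$.
\end{definition}

\begin{definition}
A \emph{solution} of \eqref{mch} on an interval $I\ni0$ is a function $m\in C^1(\R\times I)$, bounded on $\R\times J$ for every compact $J\subset I$, which satisfies \eqref{mch} with $u=\frac12\eul^{-|\cdot|}*m$.
\end{definition}

The data of \cite{KST25} are step-like in this sense. This class is preserved in time, so our solutions also satisfy the boundary and integrability conditions required there.

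We first remove all scattering and decay hypotheses from the theorem of \cite{KST25}. The problem in the $(y,t)$-variables is globally solvable whenever $m_0\in C^1$ lies between two positive constants, and the solution of \eqref{mch} exists exactly as long as $\inf_y\alpha>0$ (Theorem~\ref{thm:xt}). The remaining results concern this positivity condition.

Let $\lambda_0$ be the smallest positive point of the spectrum of the Lax operator, and let $\varrho(\lambda)$ be the modulus of the reflection coefficient, with $\varrho=1$ below $\max(a_1,a_2)$. For step-like data with $A_1\neq A_2$, the solution exists for all $t\in\R$ if
\begin{equation}\label{crit}
\Delta:=\frac2\pi\int_{\lambda_0}^\infty\arcsin\varrho(\lambda)\dd\lambda\ \le\ \lambda_0 .
\end{equation}
Conversely, if \eqref{crit} fails, then some datum with the same spectrum and the same $\varrho$ breaks at a finite positive or negative time (Theorem~\ref{thm:main}). In the setting and notation of \cite{KST25}, condition \eqref{crit} reads
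\[
\frac2\pi\int_{1/A_1}^\infty\arcsin|r(\lambda)|\dd\lambda\le\frac2{A_2}-\frac1{A_1},
\]
and for $A_2<2A_1$ the converse holds with a positive breaking time. A second condition, an integral inequality for the datum itself, gives \eqref{pos} for increasing steps of any height (Theorem~\ref{thm:rare}).

For every step-like datum we also prove (Theorem~\ref{thm:limit}) that
\begin{equation}\label{limit}
\lim_{t\to+\infty}\ \inf_{y\in\R}\alpha(y,t)=2\lambda_0-\frac1{A_2}.
\end{equation}
Under the hypotheses of \cite{KST25} the limit equals $1/A_2$, so \eqref{pos} can fail only during a bounded time interval. It does fail for some such data, for every pair $A_1<A_2$ (Proposition~\ref{prop:example}). In terms of the backgrounds alone the threshold is $A_1=2A_2$. Below it there are global solutions with bounded $m$, at it there are none, and above it every solution breaks (Theorem~\ref{thm:back}).

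On the zero background, wave breaking for \eqref{mch} was found in \cite{GLOQ}, and a Lagrangian formulation was studied in \cite{GL}. On a constant background $A$, the one-soliton solution ceases to be smooth when its eigenvalue decreases to $1/(2A)$ \cite{Mat,BKS}; this is the origin of the factor $2$ in \eqref{limit}. Theorem~1.1 of the preprint \cite{YFL} asserts global existence for all positive data in a weighted Sobolev class when $A_1=A_2$. Theorem~\ref{thm:break} below shows that an additional hypothesis is needed there. Long-time asymptotics for step-like data were obtained in \cite{FLY} for decreasing steps and in \cite{KST26} for increasing steps. The latter paper assumes global existence and works inside open sectors, whereas \eqref{limit} involves all $y$ at once.

Several ideas below come from other integrable problems. Under the Miura map, the reciprocal equation is a flow generated by a diagonal Green's function, of the kind used by Killip and Vi\c{s}an \cite{KV}. Our trace formula adapts the xi function method of Gesztesy and Simon \cite{GS}, and the invariance of $\varrho$ for general potentials follows Remling \cite{Re15}. For related amplitude bounds in the reflectionless and finite-gap cases, see \cite{RZ,Wr}. Comparison with a smooth rarefaction wave is standard for viscous conservation laws \cite{MN}. The emergence of solitons from a step is due to Khruslov \cite{Kh}, and the study of asymptotics through reflectionless limit points is modeled on \cite{Re11}.

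Section~\ref{sec:2} solves the equation in the $(y,t)$ scale and returns to the $(x,t)$ scale. Sections~\ref{sec:3} and~\ref{sec:4} give two lower bounds for $\alpha$, and Section~\ref{sec:5} shows that the first is sharp. Section~\ref{sec:6} proves \eqref{limit}. The consequences for \eqref{mch} are drawn in Section~\ref{sec:7}. Appendix~\ref{app} lists the results from scattering theory that we use.

\begin{notations*}
$\CC^+$ is the open upper half-plane, $C_b$ is the space of bounded continuous real functions on $\R$, and $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Values on $\R$ of functions defined in $\CC^+$ are nontangential limits. The constants $c,C>0$ may change from line to line.
\end{notations*}

\section{The mCH equation in the reciprocal variables}\label{sec:2}

\subsection{Existence in the $(y,t)$ scale}
Let $x_0(y)$ be the inverse of $x\mapsto\int_0^xm_0$, and put $\alpha_0=x_0'=1/(m_0\circ x_0)$. We consider the system
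\begin{equation}\label{sys}
\alpha_t=q-p,\qquad p_y=1-\alpha p,\qquad q_y=\alpha q-1,\qquad \alpha(\cdot,0)=\alpha_0 .
\end{equation}
Up to an affine change of $y$, this is the system for the functions $\alpha,-\beta,\gamma$ of \cite[Section~5]{KST25}. It implies
\begin{equation}\label{ids}
(pq)_y=q-p,\qquad (p+q)_y=\alpha(q-p),\qquad \alpha_{ty}=\alpha(p+q)-2 .
\end{equation}

Let $\cA$ be the set of $\alpha\in C_b$, not necessarily positive, such that for some $c,C>0$
\begin{equation}\label{mean}
\int_s^y\alpha\ge c(y-s)-C,\qquad s\le y .
\end{equation}
It contains every class $\cS(a_1,a_2)$. For $\alpha\in\cA$ we always take for $p,q$ the unique bounded solutions of their equations,
\begin{equation}\label{pq}
p(y)=\int_{-\infty}^y\eul^{-\int_s^y\alpha}\dd s,\qquad q(y)=\int_y^\infty\eul^{-\int_y^s\alpha}\dd s .
\end{equation}
The ball of radius $c/2$ about $\alpha$ in $C_b$ lies in $\cA$. On this ball the maps $\alpha\mapsto p,q\in C_b$ are bounded and Lipschitz, with constants depending only on $c,C$. Thus \eqref{sys} is an ordinary differential equation in $\cA$, with a local existence time depending only on $c,C$. Moreover, $p\ge1/\|\alpha\|_\infty$ and $\alpha=1/p-(\log p)_y$. Hence $c$ and $C$ can be chosen in terms of upper bounds for $\|\alpha\|_\infty$ and $\|p\|_\infty$.

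The system \eqref{sys} is equivalent to the compatibility condition $U_t-V_y+[U,V]=0$ for the Lax pair
\begin{equation}\label{lax}
\Psi_y=U\Psi,\quad\Psi_t=V\Psi,\qquad
U=\frac12\begin{pmatrix}-\alpha&\lambda\\-\lambda&\alpha\end{pmatrix},\quad
V=\begin{pmatrix}\lambda^{-2}&-p/\lambda\\ q/\lambda&-\lambda^{-2}\end{pmatrix}.
\end{equation}
Both are invariant under the \emph{mirror symmetry} $\alpha\mapsto\alpha(-y,-t)$, $\Psi\mapsto\sigma_1\Psi(-y,-t)$, which exchanges $p$ with $q$ and $a_1$ with $a_2$. The $y$-equation is $L\Psi=\lambda\Psi$ for the self-adjoint operator
\[
L=\begin{pmatrix}0&-2\partial_y+\alpha\\2\partial_y+\alpha&0\end{pmatrix}
\]
with domain $H^1(\R;\CC^2)$. Its spectrum is symmetric about $0$. By \eqref{mean}, the operators $\pm2\partial_y+\alpha$ are invertible, so $\lambda_0:=\operatorname{dist}(0,\sigma(L))>0$. Since $\Re\langle(\pm2\partial_y+\alpha)f,f\rangle=\int\alpha|f|^2$, we also have $\lambda_0\ge\inf\alpha$.

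\begin{lemma}\label{lem:p}
For $\alpha\in\cA$ we have $p,q\le2\lambda_0^{-2}(\lambda_0+\|\alpha\|_\infty)$.
\end{lemma}
\begin{proof}
Fix $y$. Let $g(s)=\exp(-\frac12\int_s^y\alpha)$ for $s<y$ and $g(s)=0$ for $s>y$, and let $f=(2\partial+\alpha)^{-1}g$. Then $\|g\|_2^2=p(y)$, $f(y)=p(y)/2$ and $\|f\|_2\le\|g\|_2/\lambda_0$. Therefore
\[
\tfrac14p(y)^2\le\|f\|_2\|f'\|_2\le\tfrac12\|f\|_2\big(\|g\|_2+\|\alpha\|_\infty\|f\|_2\big)\le\tfrac12\lambda_0^{-2}(\lambda_0+\|\alpha\|_\infty)\,p(y).
\]
The bound for $q$ follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:flow}
For every $\alpha_0\in\cA$, the system \eqref{sys} has a unique solution $\alpha\in C^1(\R;\cA)$. The spectrum of $L$ does not depend on $t$. If $\alpha_0\in\cS(a_1,a_2)$, then $\alpha(\cdot,t)\in\cS(a_1,a_2)$, with bounds locally uniform in $t$.
\end{proposition}
\begin{proof}
Consider the maximal solution. For $\lambda\ne0$ define $S(y,t,\lambda)$ by $S_t=VS$, $S|_{t=0}=I$. The matrices $S^{\pm1}$ and $S_y$ are bounded in $y$. By the compatibility condition, $Z=S_y-U(t)S+SU(0)$ satisfies $Z_t=VZ$, and so it vanishes. Thus
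\[
(\partial_y-U(t))S=S(\partial_y-U(0)).
\]
Since $L-\lambda$ is $\partial_y-U$ multiplied by a constant invertible matrix, the spectrum is conserved. Lemma~\ref{lem:p} and Gronwall's inequality now bound $\alpha$ and $p$ on bounded time intervals. Hence \eqref{mean} holds uniformly on such intervals, and the solution is global.

For a constant $a>0$ we have $(\partial_y+\alpha)(ap-1)=(-\partial_y+\alpha)(aq-1)=a-\alpha$. On any time interval where \eqref{mean} holds uniformly, this gives
\begin{equation}\label{conv}
|ap-1|+|aq-1|\le K*|\alpha-a|,\qquad K(y)=C\eul^{-c|y|}.
\end{equation}
Iterating the integral form of $\alpha_t=q-p$, we obtain
\[
|\alpha(\cdot,t)-a|\le\sum_{n\ge0}\frac{(|t|/a)^n}{n!}\,K^{*n}*|\alpha_0-a| .
\]
This is convolution with a finite measure that has an exponential moment. Taking $a=a_j$ gives the required integrability of $\alpha-a_j$. That of $\alpha_y$ and $\alpha_{yy}$ follows from \eqref{ids}, \eqref{conv} and $\alpha_{tyy}=\alpha_y(p+q)+\alpha^2(q-p)$.
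\end{proof}

\subsection{From the $(y,t)$ scale to the $(x,t)$ scale}
Put
\[
\mu(t)=\inf_{y\in\R}\alpha(y,t).
\]
This function is continuous. When $\mu(0)>0$, let $(T_-,T_+)$ be the component of $\{t:\mu(t)>0\}$ containing $0$.

\begin{theorem}\label{thm:xt}
Let $m_0\in C^1(\R)$ and $0<\inf m_0\le\sup m_0<\infty$. Then \eqref{mch} has a solution on $I$ if and only if $I\subset(T_-,T_+)$. The solution is unique, and $\|m(\cdot,t)\|_\infty=1/\mu(t)$. At a finite endpoint $T_\pm$ the wave breaks: $\|m\|_\infty\to\infty$ while $u$ and $u_x$ stay bounded. If $m_0$ is step-like, so is $m(\cdot,t)$.
\end{theorem}
\begin{proof}
By \eqref{ids}, $\alpha\in C^1(\R^2)$, and $x(y,t)=x_0(y)+\int_0^tpq\dd t'$ satisfies $x_y=\alpha$. Thus $(y,t)\mapsto(x,t)$ is a $C^1$-diffeomorphism of $\R\times(T_-,T_+)$. Put $m(x(y,t),t)=1/\alpha(y,t)$. Changing variables in \eqref{pq} gives $p=u-u_x$ and $q=u+u_x$. Hence
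\[
m_t+pq\,m_x=-m^2(q-p)=-m\,(pq)_x,
\]
which is \eqref{mch}.

Conversely, let $m$ be a solution on $I$. The velocity $u^2-u_x^2$ and its $x$-derivative $2mu_x$ are continuous, and bounded on compact time intervals. Let $x(y,t)$ be the trajectory of this velocity field starting from $x_0(y)$. On compact time intervals $x_y$ lies between positive constants, and \eqref{mch} gives $mx_y\equiv1$. So the functions \eqref{pq} formed from $x_y$ are $u\mp u_x$, and $(x_y)_t=2u_x=q-p$. The right side is bounded, so $t\mapsto x_y$ is continuous in $C_b$. By uniqueness for \eqref{sys}, $x_y=\alpha$. Hence $\mu>0$ on $I$, and $m$ is the solution constructed above. The last two assertions follow from Proposition~\ref{prop:flow} and the chain rule.
\end{proof}

\section{A trace formula for the Jacobian}\label{sec:3}

Let $\alpha\in\cA$. For $\lambda\notin\sigma(L)$, let $\Psi^\pm$ be the Weyl solutions of $\Psi_y=U\Psi$, which are square integrable near $\pm\infty$. Put
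\[
\phi=\Psi_1^-/\Psi_2^-,\qquad\chi=\Psi_2^+/\Psi_1^+ .
\]
Since $\partial_y\Im(\Psi_1\overline{\Psi_2})=\frac12\Im\lambda\,|\Psi|^2$, both functions map $\CC^+$ into $\CC^+$. They are exchanged by the mirror symmetry, they obey $f(-\bar\lambda)=-\overline{f(\lambda)}$, and
\begin{equation}\label{ric}
\phi_y=-\alpha\phi+\tfrac\lambda2(1+\phi^2),\qquad\chi_y=\alpha\chi-\tfrac\lambda2(1+\chi^2).
\end{equation}
The Weyl matrix is
\begin{equation}\label{G}
\cG=\frac1{1-\phi\chi}\begin{pmatrix}\phi&\frac{1+\phi\chi}2\\ \frac{1+\phi\chi}2&\chi\end{pmatrix},\qquad
e^{\mathsf T}\cG e=\frac{(e^{\mathsf T}\Psi^-)(e^{\mathsf T}\Psi^+)}{\det(\Psi^+,\Psi^-)},\quad e\in\R^2 .
\end{equation}
By Weyl--Titchmarsh theory \cite{We}, it is a matrix Herglotz function of $\lambda$ whose representing measure is supported on $\sigma(L)$.

For almost every real $\lambda$, define
\[
\varrho(\lambda)=\frac{|1-\phi\bar\chi|}{|1-\phi\chi|}=\frac{|\det(\overline{\Psi^+},\Psi^-)|}{|\det(\Psi^+,\Psi^-)|}\in[0,1].
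\]
The matrix $S$ above takes Weyl solutions to Weyl solutions. Hence a change of $(y,t)$ acts on $\Psi^\pm$ by a matrix which is analytic for $\lambda\ne0$ and lies in $SL_2(\R)$ for real $\lambda$. So $\varrho$, and with it the quantity $\Delta\in[0,\infty]$ in \eqref{crit}, is independent of $(y,t)$. Finally, put
\[
h(y,\lambda)=\arcsin\frac{1-|\phi\chi|}{|1-\phi\chi|}.
\]

\begin{lemma}\label{lem:gap}
On $(0,\lambda_0)$ we have $\phi,\chi\ge0$, $\phi\chi<1$ and $h=\pi/2$. Moreover, $pq\le4/\lambda_0^2$.
\end{lemma}
\begin{proof}
On $(-\lambda_0,\lambda_0)$ the matrix $\cG$ is real and analytic. Its diagonal entries are odd and nondecreasing, hence nonnegative for $\lambda\ge0$. There $\cG_{12}^2=\frac14+\cG_{11}\cG_{22}\ge\frac14$. At $\lambda=0$ we have $\Psi_1^-=\Psi_2^+=0$ by \eqref{mean}, so $\cG_{12}(0)=\frac12$. Thus $\cG_{12}\ge\frac12$ on $[0,\lambda_0)$, and
\[
\phi\chi=\frac{2\cG_{12}-1}{2\cG_{12}+1}\in[0,1).
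\]
This gives the first assertion. Dropping the quadratic terms in \eqref{ric} and integrating, we get $\phi\ge\lambda p/2$ and $\chi\ge\lambda q/2$. Now let $\lambda\uparrow\lambda_0$.
\end{proof}

\begin{theorem}\label{thm:trace}
If $\alpha\in\cA$ and $\Delta<\infty$, then
\begin{equation}\label{trace}
\alpha(y)=\frac2\pi\int_0^\infty h(y,\lambda)\dd\lambda,\qquad |h|\le\arcsin\varrho\quad\text{a.e.}
\end{equation}
In particular, $|\alpha-\lambda_0|\le\Delta$.
\end{theorem}
\begin{proof}
The geometric mean $w=\sqrt\phi\sqrt\chi$ maps $\CC^+$ into $\CC^+$, and so does $(1+w)/(1-w)$. We have
\[
\cos\arg\frac{1+w}{1-w}=\frac{1-|w|^2}{|1-w^2|}=\sin h .
\]
Hence $h=\frac\pi2-\arg\frac{1+w}{1-w}$ is a bounded harmonic function of $\lambda\in\CC^+$. Its boundary values are even, so
\begin{equation}\label{poisson}
\eta\,h(y,\ii\eta)=\frac2\pi\int_0^\infty\frac{\eta^2}{\eta^2+\lambda^2}\,h(y,\lambda)\dd\lambda,\qquad\eta>0 .
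\end{equation}
Write $\phi(y,\ii\eta)=\ii\eul^{\theta(y)}$ with $\theta$ real. Then $\theta_y=-\alpha-\eta\sinh\theta$, and
\begin{equation}\label{theta}
\eta|\sinh\theta|\le\|\alpha\|_\infty,
\end{equation}
since otherwise $\theta$ would blow up at a finite point to the left. Thus $\theta_y+\eta\theta=-\alpha+O(\eta^{-2})$ as $\eta\to\infty$, and
\[
\eta\theta(y)=-\int_0^\infty\eta\eul^{-\eta s}\alpha(y-s)\dd s+O(\eta^{-2})\to-\alpha(y).
\]
The same holds for $\chi=\ii\eul^{\tilde\theta}$. As $\sin h=-\tanh\frac12(\theta+\tilde\theta)$, the left side of \eqref{poisson} tends to $\alpha(y)$. The bound for $h$ follows from $\big|1-|\phi\chi|\big|\le|1-\phi\bar\chi|$. Dominated convergence and Lemma~\ref{lem:gap} finish the proof.
\end{proof}

Together with Theorem~\ref{thm:xt}, this gives a criterion that needs no limits at infinity.

\begin{corollary}\label{cor:general}
Let $m_0$ be as in Theorem~\ref{thm:xt}. If $\Delta<\lambda_0$, then the solution of \eqref{mch} exists for all $t\in\R$, and $(\lambda_0+\Delta)^{-1}\le m\le(\lambda_0-\Delta)^{-1}$.
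\end{corollary}

\section{An energy estimate for increasing steps}\label{sec:4}

In this section $A_1<A_2$, that is, $a_1>a_2$, and $\alpha_0\in\cS(a_1,a_2)$. A \emph{comparison profile} is a function $b_0\in C^2(\R)$ with
\[
b_0'<0,\qquad b_0-a_1\in L^2(\R^-),\qquad b_0-a_2\in L^2(\R^+),\qquad b_0''/b_0'\in L^2\cap L^\infty .
\]
An example is obtained by taking $b_0'$ proportional to $(1+y^2)^{-2}$. Put
\[
\mathcal E=\int_\R\bigg[\frac{(\alpha_0')^2}2+\frac{(\alpha_0^2-b_0^2)^2}8+\frac{(b_0')^2}6+\frac1{36}\Big(\frac{b_0b_0''}{b_0'}\Big)^2\bigg]\dd y<\infty .
\]
For $t\ge0$ define $b(y,t)=b_0(z)$, where $y=z+2t\,b_0(z)^{-3}$. This is the smooth rarefaction wave solving $b_t=(b^{-2})_y$.

\begin{proposition}\label{prop:energy}
Let $E(t)=\int_\R\mathfrak e\dd y$, where $\mathfrak e=\frac12\alpha_y^2+\frac18(\alpha^2-b^2)^2$. Then $E(t)\le\mathcal E$ for all $t\ge0$.
\end{proposition}
\begin{proof}
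By \eqref{ids}, $(\alpha^2-b^2)_t=2(p+q-2/b)_y$. A direct computation gives
\[
\mathfrak e_t=\partial_y\Big[\frac{\alpha^2-b^2}2\Big(p+q-\frac2b\Big)+\frac{(\alpha-b)^2}b\Big]+b_y\Big(\frac{\alpha^2}{b^2}+bp+bq-3\Big).
\]
Since $\partial_y\log(q/p)=2\alpha-1/p-1/q$, the last bracket equals
\[
\Big(\frac\alpha b-1\Big)^2+\Big(bp+\frac1{bp}-2\Big)+\Big(bq+\frac1{bq}-2\Big)+\frac1b\,\partial_y\log\frac qp .
\]
Put $\beta=-b_y/b>0$, use $s+s^{-1}-2\ge\log^2s$, and integrate by parts. The boundary terms vanish because $\alpha,b,1/p,1/q$ have the same limits at $\pm\infty$. We obtain
\[
E'(t)\le\int\Big[-b\beta\big(\log^2(bp)+\log^2(bq)\big)+\beta_y\big(\log(bq)-\log(bp)\big)\Big]\dd y\le\int\frac{\beta_y^2}{2b\beta}\dd y .
\]
Let $X=b_0''/b_0'$, $Y=b_0'/b_0$ and $J=\partial y/\partial z=1-6tY/b_0^3$. Then
\[
\beta=-\frac YJ,\qquad\beta_y=\frac\beta J\Big(3Y+\frac{X-4Y}J\Big).
\]
Changing variables from $(y,t)$ to $(z,J)$, we find
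\[
\int_0^\infty\!\!\int_\R\frac{\beta_y^2}{2b\beta}\dd y\dd t
=\int_\R\frac{b_0^2}{12}\int_1^\infty\Big(3Y+\frac{X-4Y}J\Big)^2\frac{\dd J}{J^2}\dd z
=\int_\R\frac{b_0^2}{36}\,(X^2+XY+7Y^2)\dd z .
\]
Since $\int b_0^2XY=\int b_0b_0''=-\int(b_0')^2$, this equals $\mathcal E-E(0)$.
\end{proof}

\begin{theorem}\label{thm:rare}
Let $m_0$ be step-like with $A_1<A_2$. If
\begin{equation}\label{crit2}
\mathcal E<\frac2{3A_2^3}
\end{equation}
for some comparison profile, then $T_+=\infty$ and $m$ is bounded on $\R\times[0,\infty)$. For every $0<A_1<A_2$ there are nondecreasing data with $m_0'\in C_c^\infty(\R)$ which satisfy \eqref{crit2}.
\end{theorem}
\begin{proof}
Suppose $\mu(t)\le\delta$, where $0<\delta<a_2$. Then $\alpha(\cdot,t)$ takes all values in $(\delta,a_2)$ on each side of a minimum point. Where $0\le\alpha\le a_2$ we have $\mathfrak e\ge\frac12|\alpha_y|(a_2^2-\alpha^2)$. Hence $\mathcal E\ge\int_\delta^{a_2}(a_2^2-s^2)\dd s$. By \eqref{crit2} this is false for some $\delta$ independent of $t$, and Theorem~\ref{thm:xt} applies.

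If a fixed profile $b_0(y)$ is replaced by $b_0(\varepsilon y)$ and $\alpha_0$ is set equal to it, then $\mathcal E=O(\varepsilon)$. Fix a small $\varepsilon$ and approximate this function in the $H^1$-distance by nonincreasing functions $\alpha_0$ with $\alpha_0'\in C_c^\infty$.
\end{proof}

For Section~\ref{sec:6} we record a consequence which requires neither smallness nor positivity. Let $B(\xi)=(2/\xi)^{1/3}$ on $[2a_1^{-3},2a_2^{-3}]$, extended to $\R$ by the constants $a_1$ on the left and $a_2$ on the right.

\begin{lemma}\label{lem:L1}
We have $\int_\R|\alpha(y,t)-B(y/t)|\dd y=o(t)$ as $t\to+\infty$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:energy}, $\alpha$ is bounded and H\"older continuous in $y$, uniformly for $t\ge0$. By Lemma~\ref{lem:p}, \eqref{mean} and \eqref{conv} then hold uniformly for $t\ge0$. In particular, $\alpha$ takes a positive value on every interval of a certain fixed length. If such an interval meets $\{\alpha<0\}$, it contains a zero of $\alpha$, and so contributes at least a fixed amount to $E(t)$. Thus $\{\alpha<0\}$ has bounded measure, and $\|\alpha-b\|_2\le C$. Since $b(\xi t,t)\to B(\xi)$, the integral over $|y|\le Dt$ is $o(t)$ for every fixed $D$.

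For the right tail, take $a=a_2$ in the identity
\[
\partial_t(\alpha-a)^2=-\tfrac2a\,\partial_y\big[(ap-1)(aq-1)\big],
\]
which follows from \eqref{ids}. The weight $w(s)=(1+|s|)^{2\sgn s}$ satisfies $K*w'\le Cw'$. By \eqref{conv},
\[
\frac{\mathrm d}{\mathrm dt}\int w(y-Dt)(\alpha-a)^2\dd y\le(C-D)\int w'(y-Dt)(\alpha-a)^2\dd y .
\]
For $D\ge C$, the Cauchy--Schwarz inequality gives $\int_{Dt}^\infty|\alpha-a_2|\dd y=O(1)$. The left tail is treated with $a=a_1$ and $w(-y-Dt)$.
\end{proof}

\section{Sharpness of the trace bound}\label{sec:5}

\subsection{Scattering data}
Let $\alpha\in\cS(a_1,a_2)$ with arbitrary $a_1,a_2>0$. Put $k_j=\frac12\sqrt{\lambda^2-a_j^2}$, with $\Im k_j>0$ for $\lambda\in\CC^+$, and write $a=a_2$, $k=k_2$. The equation $\Psi_y=U\Psi$ is equivalent to
\begin{equation}\label{schr}
-\Psi_1''+W\Psi_1=k^2\Psi_1,\qquad\lambda\Psi_2=2\Psi_1'+\alpha\Psi_1,\qquad W=\tfrac14(\alpha^2-a^2)-\tfrac12\alpha' .
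\end{equation}
Moreover, $\lambda\in\sigma(L)$ if and only if $k^2\in\sigma(-\partial^2+W)$. Thus $\lambda_0\le\min(a_1,a_2)$, and the spectrum of $-\partial^2+W$ starts at $-\kappa_0^2$, where $\kappa_0=\frac12\sqrt{a^2-\lambda_0^2}$. Let $f_\pm$ be the Jost solutions and $(R,\nu)$ the right scattering data of $W$; see Appendix~\ref{app}. We have $\varrho=|R|$ for $\lambda>a$, and $\varrho=1$ for $0<\lambda<\max(a_1,a_2)$. In particular, $\Delta<\infty$. We call two members of $\cS(a_1,a_2)$, or the corresponding data $m_0$, \emph{isospectral} if they have the same $\sigma(L)$ and the same $\varrho$.

From now on, $\Psi^\pm(y,t,\lambda)$ are the solutions of both equations \eqref{lax} with $\Psi_1^\pm=f_\pm$ at $t=0$. At the two ends of the line, $V+v_jU\to0$, where $v_j=2/(a_j\lambda^2)$. Hence
\begin{equation}\label{jost}
\Psi_1^+=\eul^{-\ii k_2v_2t}f_+(y,t),\qquad\Psi_1^-=\eul^{\ii k_1v_1t}f_-(y,t).
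\end{equation}
For $\lambda>a$ we have $\det(\Psi^+,\overline{\Psi^+})=-4\ii k/\lambda$, and $\Psi^-$ is a multiple of $\overline{\Psi^+}+R\Psi^+$, where $R$ is taken at $t=0$. Therefore
\begin{equation}\label{green}
e^{\mathsf T}\cG e=\frac{\ii\lambda}{4k}\big(|\psi|^2+R\psi^2\big),\qquad\psi=e^{\mathsf T}\Psi^+,\quad\lambda>a .
\end{equation}

\begin{remark}\label{rem:measure}
Let $\Psi$ stand for $\Psi^-$ on $(0,a_1)$ or for $\Psi^+$ on $(0,a_2)$. It is real and analytic in $\lambda$ there. The other Weyl solution, divided by $\det(\Psi^+,\Psi^-)$, has the form $\tilde\Psi+n(\lambda)\Psi$, where $\tilde\Psi$ is a solution of \eqref{lax} that is also real and analytic there. By \eqref{G}, the measure of $\cG$ on this interval is $\Psi\Psi^{\mathsf T}\mathrm d\sigma(\lambda)$, with a locally finite $\sigma$ independent of $(y,t)$.
\end{remark}

By \eqref{jost} and this remark, the scattering data at time $t$ are
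\begin{equation}\label{evol}
\big(R(k)\eul^{-2\ii kv(k)t},\ \eul^{2\kappa v(\ii\kappa)t}\mathrm d\nu(\kappa)\big),\qquad v(k)=\frac2{a(a^2+4k^2)}.
\end{equation}
The translate $\alpha(\cdot+Y)$ has the data $(R\eul^{2\ii kY},\eul^{-2\kappa Y}\mathrm d\nu)$.

Let $F$ and $\mathbb F_y$ be the Marchenko kernel and operator in \eqref{march}. We say that a sequence of data \emph{converges} if, for each $y$, the functions $F(2y+\cdot)$ converge in $L^2(\R^+)$ and the operators $\mathbb F_y$ converge in norm. It suffices to take $y\in\mathbb Z$, so diagonal arguments apply. The contributions to $F$ of the following tend to zero in this sense:
\begin{enumerate}[(C1)]
\item functions of $k$ tending to $0$ in $L^2\cap L^\infty$;
\item $g(k)\eul^{\ii\tau_n\vartheta_n(k)}$, where $g\in C_0\cap L^2$, $\tau_n\to+\infty$, and the real functions $\vartheta_n$ are bounded in $C^\infty_{\mathrm{loc}}$ and satisfy $\vartheta_n'\ge c$;
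\item $\nu_n-\nu_*$, where $\nu_*$ is a point mass at $\kappa_0>0$ and $\kappa^{-1}\nu_n\to\kappa^{-1}\nu_*$ weakly on $[0,\kappa_0]$.
\end{enumerate}
Here (C1) follows from Plancherel's theorem. It reduces (C2) to $g\in C_c^\infty$, where integration by parts gives $F(s)=O((\tau_n+s)^{-2})$ for $s\ge2y$. For (C3), note that $\kappa\|\eul^{-\kappa s}\|^2_{L^2(\R^+)}=\frac12$ and that $\kappa\mapsto\eul^{-\kappa s}\in L^2(\R^+)$ is continuous for $\kappa>0$.

\begin{lemma}\label{lem:cont}
If the data of $\alpha_n\in\cS(a_1,a)$ converge to those of $\alpha_*\in\cS(a,a)$, then $\limsup_n\inf\alpha_n\le\inf\alpha_*$.
\end{lemma}
\begin{proof}
By \eqref{march}, the values $f_+(y,\ii a/2)$ converge for each $y$. This Jost solution is a nonzero multiple of $\exp(-\frac12\int_0^y\alpha)$. Hence the integrals of $\alpha_n$ over each bounded interval converge to those of $\alpha_*$.
\end{proof}

\subsection{The infimum over an isospectral class}
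The argument has two parts. We first construct isospectral deformations which change the phase of $R$ freely. We then use them to approach a profile for which the bound of Theorem~\ref{thm:trace} is attained.

If $d>2\kappa_0$, then $f_+(\cdot,\ii d/2)$ is positive and is not an eigenfunction. So $\alpha^{[d]}=-2\partial_y\log f_+(y,\ii d/2)$ has the limits $d_j=(d^2+a_j^2-a^2)^{1/2}$, and
\[
(\alpha^{[d]}-d_j)'-\tfrac12(\alpha^{[d]}+d_j)(\alpha^{[d]}-d_j)=-2\big(W-\tfrac14(a_j^2-a^2)\big).
\]
As in \eqref{conv}, it follows that $\alpha^{[d]}\in\cS(d_1,d)$. The potential \eqref{schr} associated with $\alpha^{[d]}$ is again $W$, and $\alpha^{[a]}=\alpha$.

\begin{lemma}\label{lem:phase}
Let $\vartheta\colon\R\to\R$ be continuous and odd. Let $\nu_*$ be any positive point mass at $\kappa_0$ if $\kappa_0>0$, and $\nu_*=0$ otherwise. Then $(R\eul^{\ii\vartheta},\nu_*)$ is a limit of data of functions isospectral to $\alpha$.
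\end{lemma}
\begin{proof}
Take $d\ge a$, evolve $\alpha^{[d]}$ by \eqref{sys}, and form $\alpha^{[a]}$ from the resulting potential $W$. This produces a function isospectral to $\alpha$, whose data are given by \eqref{evol} with $d$ in place of $a$. Composing such maps, we obtain the data
\begin{equation}\label{orbit}
\big(R(k)\eul^{\ii k\Phi(k^2)},\ \eul^{-\kappa\Phi(-\kappa^2)}\mathrm d\nu(\kappa)\big)
\end{equation}
for every $\Phi(\zeta)$ in the real span of the functions $(\zeta+d^2/4)^{-1}$, $d\ge a$. This span is dense in $C_0([-\kappa_0^2,\infty))$, because a finite measure is determined by its Stieltjes transform. Since $R\in C_0\cap L^2$, locally uniform convergence of $\Phi$ implies convergence of \eqref{orbit}. Thus \eqref{orbit} is a limit of isospectral data for every continuous $\Phi$.

Take $\Phi=0$ near $0$. On the positive axis we can choose it so that $k\Phi(k^2)$ approximates $\vartheta$ uniformly. On the negative axis we can independently multiply $\nu$ by any positive continuous function equal to $1$ near $\kappa=0$. If $\kappa_0>0$, then $\kappa_0\in\operatorname{supp}\nu$ and $\int\kappa^{-1}\mathrm d\nu<\infty$, so such multiples approach $\nu_*$ as in (C3).
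\end{proof}

\begin{lemma}\label{lem:even}
Let $0<\lambda_0\le a$, and let $h_*\in C_c^\infty(a,\infty)$ with $0\le h_*<\pi/2$. There is $\alpha_*\in\cS(a,a)$ with data $(R_*,\nu_*)$, where $|R_*|=\sin h_*$ and $\nu_*$ is as in Lemma~\ref{lem:phase}, such that
\[
\alpha_*(0)=2\lambda_0-a-\frac2\pi\int_a^\infty h_*\dd\lambda .
\]
\end{lemma}
\begin{proof}
For real $k$ put $\lambda=\sqrt{a^2+4k^2}$ and $\omega=(a+2\ii k)/\lambda$. Let $T$ be the transmission coefficient determined by $|T|=\cos h_*$ and the single eigenvalue $-\kappa_0^2$ (none if $\kappa_0=0$). Set
\[
R_*=\ii\sgn(k)\,\omega^{-1}T\tan h_* .
\]
By (A4) in Appendix~\ref{app}, there is a Schwartz potential $W_*$ with this reflection coefficient and any norming constant $c_*>0$. Let $\alpha_*$ be the function $\alpha^{[a]}$ formed from $W_*$.

By the mirror symmetry, the right Jost solution for $\alpha_*(-y)$ is $\omega\Psi_2^-(-y)$. Its reflection coefficient is therefore $\omega^{-2}$ times the left reflection coefficient of $W_*$, that is, $-\omega^{-2}\overline{R_*}\,T/\overline T=R_*$. The two components of an eigenfunction of $L$ have equal norms, so by (A4) its norming constant is $C/c_*$, with $C>0$ independent of $c_*$. Choose $c_*=\sqrt C$. Then $\alpha_*(-y)$ and $\alpha_*(y)$ have the same data, so $\alpha_*$ is even.

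At $y=0$ we now have $\Psi^-=\omega^{-1}\sigma_1\Psi^+$ and $\phi=\chi$. Taking the determinant of $T\Psi^-=\overline{\Psi^+}+R_*\Psi^+$ with $\overline{\Psi^+}$ gives
\[
|\Psi_2^+|^2-|\Psi_1^+|^2=\frac{4k}\lambda\tan h_*\ge0,\qquad\lambda>a .
\]
So $|\chi|\ge1$ and $\sin h=-\varrho$, that is, $h=-h_*$ on $(a,\infty)$. On $[0,a)$ the function $\chi$ is real, meromorphic and increasing, and $\chi(0)=0$. The roots of $\chi^2=1$ are eigenvalues, so $\lambda_0$ is the only possible root. Hence $|\chi|>1$ and $h=-\pi/2$ on $(\lambda_0,a)$. Now apply \eqref{trace}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\alpha\in\cS(a_1,a_2)$. The infimum of $\inf_y\tilde\alpha(y)$ over all $\tilde\alpha$ isospectral to $\alpha$ equals $\lambda_0-\Delta$.
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{thm:trace}. Take $h_*$ in Lemma~\ref{lem:even} with $h_*<\arcsin|R|$ on its support. Put $w=R_*/R$ there and $w=0$ elsewhere, so that $\sup|w|<1$. The function $\vartheta_n=nk+2\arg(1+w\eul^{-\ii nk})$ is continuous and odd, and
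\[
R\eul^{\ii\vartheta_n}=R\,\frac{w+\eul^{\ii nk}}{1+\bar w\eul^{\ii nk}}=R_*+R(1-|w|^2)\sum_{j\ge1}(-\bar w)^{j-1}\eul^{\ii jnk}.
\]
By (C1), (C2) and Lemma~\ref{lem:phase}, $(R_*,\nu_*)$ is a limit of data of functions isospectral to $\alpha$. By Lemma~\ref{lem:cont}, the infimum is at most $\alpha_*(0)$. As $h_*$ increases to $\arcsin|R|$, this value tends to $\lambda_0-\Delta$.
\end{proof}

\section{Behavior as $t\to\pm\infty$}\label{sec:6}

\begin{theorem}\label{thm:limit}
Let $\alpha_0\in\cS(a_1,a_2)$, not necessarily positive. Then
\[
\lim_{t\to+\infty}\mu(t)=2\lambda_0-a_2,\qquad\lim_{t\to-\infty}\mu(t)=2\lambda_0-a_1 .
\]
\end{theorem}

By the mirror symmetry, it suffices to treat $t\to+\infty$. For the upper bound we follow the leading soliton. For the lower bound we pass to the limit in the trace formula.

\subsection{The upper bound}
Since $\mu\le a$, we may assume $\lambda_0<a$. Define $Y(t)$ by
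\[
\int\eul^{-2\kappa(Y-v(\ii\kappa)t)}\,\frac{\mathrm d\nu(\kappa)}{2\kappa}=1 .
\]
The function $v(\ii\kappa)$ is strictly increasing, and $\kappa_0=\max\operatorname{supp}\nu$. The integral would tend to $\infty$ along a sequence with $Y/t\le v(\ii\kappa_0)-\varepsilon$, and to $0$ along one with $Y/t\ge v(\ii\kappa_0)+\varepsilon$. Hence $Y/t\to v(\ii\kappa_0)>v(0)$, and the mass in the integral concentrates at $\kappa_0$. Also $(kv(k))'\le v(0)$ for real $k$. By \eqref{evol}, (C2) and (C3), the data of $\alpha(\cdot+Y(t),t)$ converge to $(0,2\kappa_0\delta_{\kappa_0})$.

These are the data of $W_*=-2\kappa_0^2\cosh^{-2}(\kappa_0y)$. For this potential $f_+(y,\ii a/2)$ is proportional to $\zeta\eul^{-ay/2}$, where $\zeta=a+2\kappa_0\tanh(\kappa_0y)$. Thus
\[
\alpha_*=a-2\zeta'/\zeta=\zeta+\lambda_0^2/\zeta-a .
\]
The value $\zeta=\lambda_0$ is attained, so Lemma~\ref{lem:cont} gives $\limsup_{t\to+\infty}\mu(t)\le2\lambda_0-a$.

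\subsection{The lower bound}
Let $t_n\to+\infty$, $y_n\in\R$ and $N_n=|y_n|+t_n$. A subscript $n$ on $\phi,\chi,\cG,h,\Psi^\pm$ means evaluation at $(y_n,t_n)$. We pass to subsequences freely.

Since $\Delta<\infty$, the functions $\alpha,p,q$ are bounded on $\R^2$. By \eqref{theta} and Montel's theorem, $\phi_n$ and $\chi_n$ converge to maps $\phi_\infty,\chi_\infty\colon\CC^+\to\CC^+$. These define $\cG_\infty$ and $h_\infty$. The boundary values $h_n$ converge to $h_\infty$ weak-$*$ in $L^\infty$ and are dominated by $\arcsin\varrho\in L^1$. So
\begin{equation}\label{hinf}
\alpha(y_n,t_n)\to\frac2\pi\int_0^\infty h_\infty\dd\lambda,\qquad h_\infty=\frac\pi2\ \text{ on }(0,\lambda_0).
\end{equation}

\begin{lemma}\label{lem:local}
Let $I\subset(a_2,\infty)$ be a compact interval. Suppose that, for some $c,\delta>0$,
\begin{equation}\label{decay}
N_n^{-1}\log|\Psi_n^+(\lambda)|\le-c\Im\lambda+o(1)\quad\text{uniformly on }I+\ii[0,\delta].
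\end{equation}
Then $h_\infty=0$ a.e.\ on $I$. The same holds with $\Psi^-$ in place of $\Psi^+$ if $I\subset(a_1,\infty)$.
\end{lemma}
\begin{proof}
We may assume $\delta\le c$. Fix $e\in\R^2$, and put $\psi_n=e^{\mathsf T}\Psi_n^+$ and $g_n=e^{\mathsf T}\cG_ne$. The Herglotz functions $g_n$ converge in $\CC^+$. Hence $\int_I\Im g_n$ is bounded, and their boundary values converge to those of $g_\infty$ as distributions.

Let $\Gamma_n(\lambda)=(N_n/\pi)^{1/2}\eul^{-N_n\lambda^2}$, and let $s$ range over a compact interval $I'$ interior to $I$. Moving the path of integration to the other three sides of the rectangle in \eqref{decay} shows that $\int_I\Gamma_n(\lambda-s)\psi_n^2\dd\lambda\to0$. By \eqref{decay} on $I$, the integral of $\Gamma_n(\lambda-s)|\psi_n|^2$ over $\{\lambda\in I:|\lambda-s|>\eta\}$ also tends to $0$ for each $\eta>0$. Both limits are uniform in $s$. Since $R$ is uniformly continuous, for every $\varepsilon\in(0,\frac12)$ the function $X_n(s)=\int_I\Gamma_n(\lambda-s)R\psi_n^2\dd\lambda$ satisfies
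\[
|X_n(s)|\le\varepsilon\int_I\Gamma_n(\lambda-s)|\psi_n|^2\dd\lambda+o(1).
\]
By \eqref{green}, $|\psi_n|^2=\frac{4k}\lambda\Im g_n-\Re(R\psi_n^2)$. Therefore
\[
|X_n(s)|\le2\varepsilon\int_I\Gamma_n(\lambda-s)\frac{4k}\lambda\Im g_n\dd\lambda+o(1).
\]
Integrating in $s$ and letting $\varepsilon\to0$, we get $X_n\to0$ in $L^1(I')$.

Again by \eqref{green}, $\frac{4k}\lambda\Re g_n=-\Im(R\psi_n^2)$. For a test function $\varphi$ supported in $I'$ it follows that
\[
\int_I(\Gamma_n*\varphi)\frac{4k}\lambda\Re g_n\dd\lambda\to0 .
\]
The integrand is exponentially small away from $I'$, and $\Gamma_n*\varphi\to\varphi$ with all derivatives. Thus $\Re g_\infty$ vanishes in the interior of $I$ as a distribution, and hence pointwise. Since $e$ is arbitrary, $\Re(\cG_\infty)_{12}=0$ there. This means $|\phi_\infty\chi_\infty|=1$ a.e., that is, $h_\infty=0$. The case of $\Psi^-$ is symmetric.
\end{proof}

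\begin{lemma}\label{lem:two}
We have $h_\infty=0$ a.e.\ on $\Sigma=(\max(a_1,a_2),\infty)$.
\end{lemma}
\begin{proof}
Let $M_n(\lambda)$ be the transfer matrix of \eqref{lax} from $(0,0)$ to $(y_n,t_n)$. The functions $w_n=N_n^{-1}\log\|M_n\|$ are nonnegative, subharmonic and locally uniformly bounded on $\CC\setminus\{0\}$. On a compact interval $I\subset\Sigma$ we have $|R|<1$, so \eqref{green} bounds $\int_I|\Psi_n^+|^2$. Since $\Psi^+$ and $\overline{\Psi^+}$ form a basis, $\int_I\|M_n\|^2$ is bounded, and so $w_n\to0$ in $L^1(I)$. Harmonic majorization in the two half-discs with diameter $I$ gives $\limsup w_n\le C|\Im\lambda|$ for nonreal $\lambda$ near the midpoint of $I$. By dominated convergence and the sub-mean value inequality on small discs,
\begin{equation}\label{sub}
w_n(\lambda)\le C|\Im\lambda|+o(1)\quad\text{uniformly near each point of }\Sigma .
\end{equation}

Next, by \eqref{lax}, the function $\gamma_n=N_n^{-1}\log|\Psi_1^+(y_n,t_n)/\Psi_1^+(0,0)|$ satisfies
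\[
N_n\gamma_n=\Re\int_0^{y_n}\frac{\lambda\chi-\alpha}2(y,0)\dd y+\Re\int_0^{t_n}\Big(\frac1{\lambda^2}-\frac{p\chi}\lambda\Big)(y_n,t)\dd t .
\]
So the $\gamma_n$ are harmonic and locally uniformly bounded in $\CC^+$. We may assume $\gamma_n\to\gamma$ and $y_n/N_n\to\xi$. By \eqref{theta}, $\gamma(\ii\eta)=-\xi\eta/2+O(1)$ as $\eta\to\infty$. If $\xi=0$, then $\gamma(\ii\eta)\le-\eta^{-2}$, because $p\chi/\lambda>0$ on the imaginary axis. In either case $\gamma\not\equiv0$.

We have $\Psi_1^+\Psi_1^-=\cG_{11}\det(\Psi^+,\Psi^-)$, and the determinant is independent of $(y,t)$. As $\phi_n$ and $\chi_n$ converge, $N_n^{-1}\log|\Psi_n^\pm|\to\pm\gamma$ locally uniformly in $\CC^+$. By \eqref{sub}, $|\gamma|\le C\Im\lambda$ near each point of $\Sigma$. So $\gamma$ extends harmonically across $\Sigma$ and vanishes on it. Since $\gamma\not\equiv0$, its normal derivative has only isolated zeros on $\Sigma$. Near any other point, one of $\pm\gamma$ is at most $-c\Im\lambda$. Then \eqref{decay} holds for the corresponding $\Psi^\pm$: use the convergence to $\pm\gamma$ for $\Im\lambda\ge\varepsilon$ and \eqref{sub} for $\Im\lambda\le\varepsilon$, with $\varepsilon$ arbitrary. Lemma~\ref{lem:local} applies.
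\end{proof}

If $a_1\le a_2$, then \eqref{hinf} and Lemma~\ref{lem:two} give
\begin{equation}\label{lower}
\lim_n\alpha(y_n,t_n)\ge\lambda_0-(a_2-\lambda_0),
\end{equation}
as required. If $a_1>a_2$, let $B$ be as in Lemma~\ref{lem:L1}, and assume that $B_n=B(y_n/t_n)\to b_*\in[a_2,a_1]$.

\begin{lemma}\label{lem:fan}
If $a_1>a_2$, then $h_\infty=0$ a.e.\ on $(b_*,\infty)$. If in addition $b_*>a_2$, then $h_\infty=\pi/2$ on $(0,b_*)$.
\end{lemma}
\begin{proof}
With $B=B(y/t)$ and the root in the closed first quadrant, put
\[
\Theta(y,t,\lambda)=\frac12\sqrt{\lambda^2-B^2}\,\Big(y-\frac{2t}{B\lambda^2}\Big).
\]
The partial derivative of this expression in $B$ vanishes when $y=2t/B^3$. Hence $\Theta_y=\frac12\sqrt{\lambda^2-B^2}$. The matrix $U$ with $\alpha$ replaced by $B$ has eigenvalues $\pm\ii\Theta_y$ and eigenvectors $(1,(B\pm2\ii\Theta_y)/\lambda)^{\mathsf T}$. Let $P$ be the matrix with these columns.

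Let $I\subset(b_*,\infty)$ be a compact interval, $\lambda\in I+\ii[0,1]$, and $t=t_n$ with $n$ large. On $[y_n,\infty)$ the matrices $P^{\pm1}$ and the total variation of $P$ are uniformly bounded. By Lemma~\ref{lem:L1}, the vector $Z=\eul^{-\ii\Theta}P^{-1}\Psi^+$ satisfies
\[
Z_y=\operatorname{diag}(0,-2\ii\Theta_y)Z+QZ,\qquad\int_{y_n}^\infty\|Q\|\dd y=o(t_n).
\]
By \eqref{jost}, $Z\to(1,0)^{\mathsf T}$ as $y\to+\infty$. Since $\Im\Theta_y\ge0$, we have $|Z|_y\ge-\|Q\||Z|$, and therefore
\[
\log|\Psi_n^+|\le-\Im\Theta(y_n,t_n,\lambda)+o(t_n).
\]
If $b_*<a_1$, then $y_n\ge2t_n/B_n^3$, which gives $\partial_\lambda\Theta\ge cN_n$ on $I$. Since $\Theta$ is real on $I$ and $\partial_\lambda^2\Theta=O(N_n)$, we obtain \eqref{decay} for small $\delta$. If $b_*=a_1$, we use Lemma~\ref{lem:two}. This proves the first assertion.

For $\lambda$ in a compact subset of $(0,b_*)$, the same argument on $(-\infty,y_n]$ gives $\log|\Psi_n^-|\le\Im\Theta+o(t_n)$. If $b_*>a_2$, then $y_n\le2t_n/B_n^3$, so $\Im\Theta\le-ct_n$ and $\Psi_n^-\to0$. By Remark~\ref{rem:measure}, the measure of $\cG_\infty$ vanishes on $(0,b_*)$. Near $\lambda=0$ the matrices $\cG_n$ are analytic and converge uniformly. So the first part of the proof of Lemma~\ref{lem:gap} applies to $\cG_\infty$ on $(-b_*,b_*)$.
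\end{proof}

If $b_*=a_2$, we again obtain \eqref{lower}. If $b_*>a_2$, the limit in \eqref{hinf} equals $b_*>a_2\ge2\lambda_0-a_2$. The sequence $(y_n,t_n)$ was arbitrary, so Theorem~\ref{thm:limit} is proved.\qed

\section{Existence and nonexistence of global solutions of the mCH equation}\label{sec:7}

\subsection{Conditions on the scattering data}

\begin{theorem}\label{thm:break}
Let $m_0$ be step-like. If $2\lambda_0<1/A_2$, then $T_+<\infty$. This is the case if $u_0^2-u_{0x}^2>16A_2^2$ at some point. If $T_+=\infty$, then
\[
\lim_{t\to+\infty}\|m(\cdot,t)\|_\infty=\frac1{2\lambda_0-1/A_2}\in(0,\infty].
\]
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:xt} and~\ref{thm:limit} with the bound $u^2-u_x^2=pq\le4/\lambda_0^2$ from Lemma~\ref{lem:gap}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $m_0$ be step-like with $A_1\ne A_2$. The following are equivalent:
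\begin{enumerate}[(i)]
\item $\displaystyle\frac2\pi\int_{\lambda_0}^\infty\arcsin\varrho(\lambda)\dd\lambda\le\lambda_0$;
\item for every step-like datum isospectral to $m_0$, including $m_0$, the solution of \eqref{mch} exists for all $t\in\R$.
\end{enumerate}
Unless $1/A_2\le2\lambda_0\le1/A_1$, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item for every such datum, the solution exists for all $t\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). For almost every $\lambda$ between $a_1$ and $a_2$, one of $\phi,\chi$ is real and nonzero and the other is not real. There $|h|<\pi/2$, whereas $\varrho=1$. So \eqref{trace} gives the strict inequality $\alpha(y,t)>\lambda_0-\Delta\ge0$. Since $\alpha(\cdot,t)$ has positive limits at $\pm\infty$, we get $\mu(t)>0$ for all $t$. Thus (i) implies (ii), and (ii) implies (iii).

Now let $\Delta>\lambda_0$. If $2\lambda_0<a_2$, then (iii) fails by Theorem~\ref{thm:break}. Suppose $2\lambda_0>a_1$. By Theorem~\ref{thm:sharp}, some $\tilde\alpha_0$ isospectral to $\alpha_0$ takes a negative value. Let $\tilde\alpha$ be the corresponding solution of \eqref{sys}. By Theorem~\ref{thm:limit}, $\tilde\alpha(\cdot,-\tau)$ is positive for some $\tau>0$. It defines a step-like datum isospectral to $m_0$ with $T_+<\tau$, so (iii) fails again.

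If $a_1<a_2$, one of these two cases always occurs, so (ii) fails. Conditions (i) and (ii) are invariant under the mirror symmetry, so (ii) also fails if $a_1>a_2$.
\end{proof}

\begin{remark}\label{rem:mixed}
If $2\lambda_0>1/A_2$, then by Theorem~\ref{thm:limit} the profile $\alpha(\cdot,\tau)$ with $\tau$ large defines an isospectral datum with $T_+=\infty$. So the threshold for $\lambda_0$ in Theorem~\ref{thm:break} is also sharp.
\end{remark}

\subsection{Conditions on the backgrounds}

\begin{theorem}\label{thm:back}
Let $A_1,A_2>0$. There is a step-like datum whose solution exists and has bounded $m$ on $\R\times[0,\infty)$ if and only if $A_1<2A_2$. If $A_1>2A_2$, then $T_+<\infty$ for every step-like datum.
\end{theorem}
\begin{proof}
Since $\lambda_0\le1/A_1$, the statements for $A_1\ge2A_2$ follow from Theorem~\ref{thm:break}. For $A_1<A_2$ use Theorem~\ref{thm:rare}, and for $A_1=A_2$ take a constant.

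Let $A_2<A_1<2A_2$. Take $\alpha_0(y)=g(\varepsilon y)$, where $g$ is nondecreasing with limits $a_1,a_2$ and $g'\in C_c^\infty$. Then $\lambda_0=a_1$. For each $\delta>0$ and small $\varepsilon$, (A5) gives $|R|\le C_\delta\,\varepsilon\lambda^{-3}$ for $\lambda\ge a_2+\delta$. Hence $\Delta\to a_2-a_1<\lambda_0$ as $\varepsilon\to0$, and Corollary~\ref{cor:general} applies.
\end{proof}

Finally, the positivity hypothesis in \cite{KST25} does not follow from the other hypotheses there.

\begin{proposition}\label{prop:example}
For every $0<A_1<A_2$ there is a step-like datum with $m_0'\in C_c^\infty$, no eigenvalues, and no resonance at $\pm1/A_2$, for which $T_+<\infty$.
\end{proposition}
\begin{proof}
Choose a smooth $g\ge a_2$, equal to $a_1$ on $(-\infty,1]$ and to $a_2$ near $+\infty$. Make it so large in between that $q(0)<1/a_1=p(0)$ for $\alpha=g$. Let $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le\varphi(0)=1$, and put
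\[
\alpha_0(y)=g(y)-(a_1-\varepsilon)\varphi(y/\varepsilon)>0 .
\]
As $\varepsilon\to0$, \eqref{mean} holds uniformly, and $p(0),q(0)$ tend to their values for $g$. Hence $\alpha_t(0,t)\le-c$ on a time interval independent of $\varepsilon$. Since $\alpha_0(0)=\varepsilon$, the value $\alpha(0,t)$ becomes negative within a time $O(\varepsilon)$.

At $\lambda=a_2$, write $\chi=\eul^\theta$. By \eqref{ric}, $\theta_y=\alpha_0-a_2\cosh\theta$, and $\theta=0$ near $+\infty$. Solve this equation towards the left. On $[\varepsilon,\infty)$ we have $\alpha_0\ge a_2$, so $\theta$ is bounded and nonpositive. Across $[-\varepsilon,\varepsilon]$ it changes by $O(\varepsilon)$. For small $\varepsilon$ it therefore stays below the positive root $\theta_1$ of $a_2\cosh\theta_1=a_1$, and it tends to $-\theta_1$ as $y\to-\infty$.

Thus $\Psi_1^+$ has no zeros, and by Sturm's theorem there are no eigenvalues. Moreover, $(\log\Psi_1^+)_y\to\frac12(a_2\eul^{-\theta_1}-a_1)<0$ as $y\to-\infty$. So $\Psi^+$ is unbounded there and $\det(\Psi^+,\Psi^-)\ne0$, which is the genericity condition of \cite{KST25}.
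\end{proof}

\section{Concluding Remarks}

Under the hypotheses of \cite{KST25} we have $\lambda_0=1/A_2$, so Theorem~\ref{thm:limit} shows that $y\mapsto x(y,t)$ is a diffeomorphism for all large $t$. For the data of Proposition~\ref{prop:example} this map is first injective, then loses injectivity, and finally regains it for good. The temporary breaking suggested in the concluding section of \cite{KST25} therefore occurs, and in that setting every loss of injectivity is temporary.

Three questions are not settled here. First, Theorem~\ref{thm:main} characterizes isospectral classes, not individual data. When $2\lambda_0>\max(a_1,a_2)$ and $\Delta>\lambda_0$, one class contains both global and breaking solutions (see Remark~\ref{rem:mixed}), so a finer criterion must involve the phase of the reflection coefficient or the norming constants. Second, for $1/A_2\le2\lambda_0\le1/A_1$ our converse produces breaking only at a negative time. Third, for $A_1=2A_2$ we have shown that $m$ becomes unbounded, but not whether this can take infinite time.

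\appendix
\section{Basic facts about step-like Schr\"odinger operators}\label{app}

Let $W$ be given by \eqref{schr} with $\alpha\in\cS(a_1,a_2)$. Then $W'$, and the difference between $W$ and its limit on each half-line, have finite second moments. We use the following results. For (A1)--(A3) see \cite{BF,CK,EGLT}, and \cite{DT,Ma} when $a_1=a_2$. For (A4) see \cite{DT,Ma}.

\begin{enumerate}[({A}1)]
\item The essential spectrum of $-\partial^2+W$ is $[\min W(\pm\infty),\infty)$. There are finitely many eigenvalues, all below it. The Jost solutions $f_+\sim\eul^{\ii k_2y}$ as $y\to+\infty$ and $f_-\sim\eul^{-\ii k_1y}$ as $y\to-\infty$ are analytic for $\Im k_j>0$ and continuous for $\Im k_j\ge0$. For real $k\neq0$, $f_-$ is a multiple of $\overline{f_+}+R(k)f_+$. The function $R$ is continuous on $\R$, with $R(-k)=\overline{R(k)}$ and $R(k)=O(k^{-2})$ at infinity. We have $|R|<1$ for $\lambda>\max(a_1,a_2)$, and $|R|=1$ for $a_2<\lambda\le a_1$.

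\item The spectral projections onto subsets of the negative half-axis have kernels $\int f_+(y,\ii\kappa)f_+(y',\ii\kappa)\dd\nu(\kappa)$, integrated over the corresponding $\kappa$. The measure $\nu$ lives on $(0,\kappa_0]$. It has mass $\|f_+\|_2^{-2}$, the norming constant, at each eigenvalue. If $a_1<a_2$, it also has the density $2\kappa k_1/(\pi|f_-f_+'-f_-'f_+|^2)$ on the negative continuous spectrum. One has $\int\kappa^{-1}\mathrm d\nu<\infty$, and $\kappa_0\in\operatorname{supp}\nu$ if $\kappa_0>0$.

\item (Marchenko equation.) Let $\mathbb F_y$ be the operator on $L^2(\R^+)$ with kernel $F(2y+s+s')$, with $F$ as below. Then $I+\mathbb F_y$ is invertible, and
\begin{equation}\label{march}
\begin{gathered}
F(s)=\frac1{2\pi}\int_\R R(k)\eul^{\ii ks}\dd k+\int\eul^{-\kappa s}\dd\nu(\kappa),\\
f_+(y,k)=\eul^{\ii ky}\Big(1-\int_0^\infty\big[(I+\mathbb F_y)^{-1}F(2y+\cdot)\big](s)\,\eul^{\ii ks}\dd s\Big).
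\end{gathered}
\end{equation}

\item Let $R\in C_c^\infty(\R\setminus\{0\})$ with $|R|<1$ and $R(-k)=\overline{R(k)}$, and prescribe at most one eigenvalue, with a positive norming constant. There is a unique real Schwartz potential with these data. Its transmission coefficient $T$, defined by $Tf_-=\overline{f_+}+Rf_+$, is smooth, satisfies $|T|^2=1-|R|^2$ and $T(-k)=\overline{T(k)}$, and depends only on $|R|$ and the eigenvalue. The left reflection coefficient is $-\overline R\,T/\overline T$. The product of the left and right norming constants depends only on $T$.

\item (Liouville--Green bound; \cite[Chapter~6, Theorem~2.2]{Ol}.) If $W'\in C_c^\infty$ and $Q=k^2-W>0$ on $\R$, then
\[
|R(k)|\le\exp\Big(\int_\R\big|Q^{-1/4}(Q^{-1/4})''\big|\dd y\Big)-1 .
\]
\end{enumerate}

\end{document}
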